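\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ee}{\mathrm{e}}

\begin{document}

\title[A short proof of the growth gap for confined subgroups]{A Short Proof of the Growth Gap for Quotients by Confined Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ding and Yang proved a uniform growth gap for quotients by confined subgroups in statistically convex-cocompact actions with a contracting element. We give a short proof that starts from the definitions. The quotient Poincar\'e series is bounded at the growth rate of the group, uniformly in the basepoint, and this bound improves itself to a gap.
\end{abstract}

\maketitle

\section{Introduction}

Many results on normal subgroups of negatively curved groups extend to subgroups whose conjugates stay away from the trivial subgroup, in the following sense.

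\begin{defn}
A subgroup $H$ of a group $G$ is \emph{confined}, with finite \emph{confining subset} $P\subset G$, if every conjugate of $H$ meets $P\setminus\{1\}$.
\end{defn}

Let $G$ act properly by isometries on a geodesic metric space $(X,d)$, with a contracting element. A nonempty set $P\subset G$ is \emph{non-degenerate} if it meets no finite normal subgroup of $G$. Equivalently, $P$ misses the maximal finite normal subgroup $E(G)$.

Choose $o\in X$, and write $\|g\|=d(o,go)$ and $B(n)=\{g\in G:\|g\|\le n\}$. Let $B_{G/H}(n)$ be the set of cosets of $H$ that meet $B(n)$. Left and right cosets give the same count, since $\|g^{-1}\|=\|g\|$. The \emph{growth rates} of a subset $A\subseteq G$ and of the quotient $G/H$ are
\[
\omega_A=\limsup_{n\to\infty}\frac{\ln|A\cap B(n)|}{n},\qquad
\omega_{G/H}=\limsup_{n\to\infty}\frac{\ln|B_{G/H}(n)|}{n}.
\]
We always assume $0<\omega_G<\infty$. Positivity is the usual convention that $G$ is not virtually cyclic.

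Grigorchuk and de la Harpe \cite{GH} asked when $\omega_{G/H}<\omega_G$ holds for all infinite normal subgroups $H$. This property, called growth tightness, was established in increasing generality in \cite{Sam,AL,DPPS,Y14,ACT}. The last of these papers covers the statistically convex-cocompact (SCC) actions recalled in \S\ref{SSecSCC}. Ding and Yang extended it to confined subgroups. Our purpose is to give a simpler proof of their theorem.

\begin{thm}[Ding--Yang \cite{DY}]\label{MainThm}
Assume that the action of $G$ on $X$ is proper, SCC, and has a contracting element. For every finite non-degenerate $P\subset G$ there is $\omega_0\in(0,\omega_G)$ such that $\omega_{G/H}<\omega_0$ for all subgroups $H$ with confining subset $P$.
\end{thm}

The proof gives constants $K,\epsilon>0$, independent of $H$, such that
\[
|B_{G/H}(n)|\le 2K\ee^{(\omega_G-\epsilon)n}\qquad\text{for all }n\ge0.
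\]
The only result it quotes without proof is B.~H.~Neumann's lemma on covering a group by cosets.

\subsection{Proof outline of Theorem \ref{MainThm}}

\subsubsection{\textbf{A bound at the exponent $\omega_G$}}
Let $A$ be a set of shortest representatives of the cosets $Hg$. We join $a\in A$ to an arbitrary $g\in G$ by an element of bounded length, chosen so that the geodesic to the product nearly closes a loop in $X/H$ just after passing $ao$. Then $ao$ is close to the place where this geodesic ceases to be almost minimizing in $X/H$. So the resulting map $A\times G\to G$ has bounded multiplicity, and the Poincar\'e series satisfy
\[
\mathcal P(A,s)\,\mathcal P(G,s)\le \mathrm{const}\cdot\mathcal P(G,s).
\]
Cancelling gives $\mathcal P(A,\omega_G)\le K$.

\subsubsection{\textbf{From the bound to the gap}}
All conjugates of $H$ have the same confining subset, so the bound $K$ holds from every basepoint of $G/H$. Cut a minimizing geodesic of the quotient at a time $t$. The part after the cut contributes at most $K$, and the SCC condition controls the excursion away from $Go$ in progress at time $t$. Integrating in $t$ shows that a truncation $S$ of $\mathcal P(A,\omega_G-\epsilon)$ satisfies $S\le K+\mathrm{const}\cdot\epsilon S$. Hence $S\le 2K$ for small $\epsilon$.

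\subsection*{Related works}
The proof in \cite{DY} first shows that linearly recurrent elements are exponentially generic, using a growth tightness theorem from \cite{GY}. It then inserts elements at arbitrary subsets of linearly many positions, and separates the resulting words by means of admissible paths and the extension lemma for confined subgroups of \cite{CGYZ}. The sequel \cite{DY26} treats word metrics on acylindrically hyperbolic groups, again by multiple insertions. Here there is a single insertion, and no genericity theorem or admissible path is needed. Neumann's lemma and a pigeonhole count replace the extension lemma for confined subgroups.

Several ideas are borrowed. Inserting an element of $P$ after a contracting element comes from \cite{CGYZ}. For an individual $H$, the convergence of $\mathcal P(A,\omega_G)$ appears in \cite[\S3.2]{DY}, where it is obtained by embedding a free semigroup and is used only for negligible quotient growth. Our Lemma \ref{Mult} adapts the shortcut argument given there. For free groups, the appendix to \cite{DY} by Ding and Liu iterates an estimate that is uniform in the basepoint. For normal subgroups, playing convergence at $\omega_G$ against divergence of the quotient is Sambusetti's strategy \cite{Sam}, and geodesics are cut at excursions for that purpose in \cite{DPPS,ACT}. The final absorption step is in the spirit of Khas'minskii's lemma \cite{Kha}. The point of this paper is that uniformity over the conjugates of $H$ can take the place of normality in Sambusetti's strategy.

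\subsection*{Organization of the paper}
Section \ref{SecPrelim} collects the definitions and proves an extension lemma. Section \ref{SecConv} bounds the quotient Poincar\'e series, and Section \ref{SecGap} deduces Theorem \ref{MainThm}. For completeness, the appendix proves the two standard facts on contracting elements that we use.

\section{Preliminaries}\label{SecPrelim}

\subsection{Notation and convention}
Properness of the action means that each $B(n)$ is finite. Geodesics are parametrized by arc length, and $N_r(Z)$ is the closed $r$-neighborhood of $Z\subseteq X$. We abbreviate $\omega=\omega_G$. The Poincar\'e series $\mathcal P(A,s)=\sum_{a\in A}\ee^{-s\|a\|}$ of $A\subseteq G$ converges for $s>\omega_A$.

From now on $G/H$ is the set of right cosets $Hg$, with the pseudo-metric $d(Hg,Hg')=\min_{h\in H}d(hgo,g'o)$. For $v\in G/H$ we put $\|v\|=d(H,v)$. Note that $d(v,vu)\le\|u\|$ for $u\in G$.

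\subsection{Contracting elements}
Fix a \emph{contracting element} $f\in G$. This means that $n\mapsto f^no$ is a quasi-isometric embedding of $\mathbb Z$, and that its image $Z$ has the following property for some $C_0>0$: if $d(x,y)\le d(x,Z)$, then the nearest points of $Z$ to $x$ and to $y$ are at most $C_0$ apart.

For each $x\in X$ choose $\pi(x)\in\mathbb Z$ so that $f^{\pi(x)}o$ is a nearest point of $Z$ to $x$. In particular $\pi(o)=0$. As $\langle f\rangle$ acts freely on $X$, we can arrange that $\pi(fx)=\pi(x)+1$. Let
\[
E=\{g\in G: gf^mg^{-1}\in\langle f\rangle\text{ for some }m\ne0\}
\]
be the commensurator of $\langle f\rangle$. The next two lemmas are well known (see \cite{ACT,Y19}) and are proved in the appendix.

\begin{lem}\label{Pass}
There is $C>0$ such that, if $|\pi(x)-\pi(y)|\ge C$, then every geodesic from $x$ to $y$ passes within $C$ of $f^ko$ for each integer $k$ between $\pi(x)$ and $\pi(y)$ inclusive.
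\end{lem}

\begin{lem}\label{Elem}
The index $[E:\langle f\rangle]$ is finite. For each $g\notin E$, the function $x\mapsto\min\{|\pi(x)|,|\pi(g^{-1}x)|\}$ is bounded on $X$.
\end{lem}

Since $\langle f\rangle$ has linear growth and $\omega>0$, it follows that $[G:E]=\infty$.

\subsection{Extension Lemma}
We use the extension lemma of \cite{AL,Y19} in a counting form, familiar from Schottky sets in the theory of random walks \cite{Gou}.

\begin{lem}\label{Ext}
For every $N\ge1$ there are $r>0$ and $f_1,\dots,f_N\in B(r)$ with the following property. Given $x,y\in X$, for all but at most two indices $i$, every geodesic from $x$ to $f_iy$ passes within $r$ of $o$.
\end{lem}

\begin{proof}
Choose $c_1,\dots,c_N\in G$ with $c_i^{-1}c_j\notin E$ for $i\ne j$. By Lemma \ref{Elem} there is an integer $D$ such that, for each $x\in X$, at most one index $i$ has $|\pi(c_i^{-1}x)|>D$. Fix an integer $n\ge 2D+C$ and set $f_i=c_if^nc_i^{-1}$. Given $x$ and $y$, all but at most two indices satisfy
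\[
\pi(c_i^{-1}x)\le D,\qquad \pi(c_i^{-1}f_iy)=n+\pi(c_i^{-1}y)\ge D+C.
\]
For these, every geodesic from $x$ to $f_iy$ passes within $C$ of $c_if^Do$, by Lemma \ref{Pass}. Take $r$ larger than all the numbers $\|f_i\|$ and $C+\|c_if^D\|$.
\end{proof}

\subsection{Statistically convex-cocompact actions}\label{SSecSCC}
For $0<M\le M'$, let $\mathcal O_{M,M'}$ consist of those $g\in G$ such that some geodesic from $N_{M'}(o)$ to $N_{M'}(go)$ has interior disjoint from $N_M(Go)$.

\begin{defn}[\cite{ACT,Y19}]\label{SCC}
The action is \emph{statistically convex-cocompact} if $\omega_{\mathcal O_{M,M'}}<\omega$ for some $M$ and $M'$.
\end{defn}

\section{Uniform convergence for confined subgroups}\label{SecConv}

This section proves the following theorem, which does not require the SCC condition.

\begin{thm}\label{Conv}
For every finite non-degenerate $P\subset G$ there is $K>0$ such that, for each subgroup $H$ with confining subset $P$ and each $v\in G/H$,
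\[
\sum_{w\in G/H}\ee^{-\omega d(v,w)}\le K.
\]
\end{thm}

\subsection{Choice of constants}
Neumann's lemma \cite{Neu} states that a group is never the union of finitely many cosets of subgroups of infinite index. It lets us make all elements of $P$ long.

\begin{lem}\label{Long}
For every $R>0$, some conjugate of $P$ is disjoint from $B(R)$.
\end{lem}

\begin{proof}
The elements of $G$ whose centralizer has finite index form a normal subgroup $\Delta$. Each of them commutes with a nontrivial power of $f$, so $\Delta\subseteq E$. The centralizer of a nontrivial power of $f$ lies in $E$, which has infinite index, so $\Delta\cap\langle f\rangle=\{1\}$. Thus $|\Delta|\le[E:\langle f\rangle]<\infty$, and therefore $P\cap\Delta=\emptyset$.

For $p\in P$ and $q\in B(R)$, the set $\{g:g^{-1}pg=q\}$ is empty or a coset of the centralizer of $p$. By Neumann's lemma, some $g\in G$ lies in none of these sets.
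\end{proof}

Set $N=4|P|+1$, and take $r$ and $f_1,\dots,f_N$ from Lemma \ref{Ext}. Conjugating $P$ changes neither $|P|$ nor the family of subgroups that it confines. So, with $r$ already fixed, we may assume that for some $L$,
\begin{equation}\label{eq:long}
8r<\|p\|\le L\qquad\text{for all }p\in P.
\end{equation}
None of these choices involves $H$.

\subsection{Construction of the map $\Phi$}
Let $H$ have confining subset $P$. Form $A\subset G$ by choosing one shortest element from each coset $Hg$, so that $d(Ho,ao)=\|a\|$ for $a\in A$.

\begin{lem}\label{Join}
For all $a,g\in G$ there are indices $i,j$ and $p\in P$ such that $Haf_ip=Haf_i$, and every geodesic from $o$ to $af_ipf_jgo$ passes within $r$ of both $ao$ and $af_ipo$.
\end{lem}

\begin{proof}
Fix $p\in P$. For each $j$, the condition at $ao$ fails for at most two values of $i$, by Lemma \ref{Ext} with $x=a^{-1}o$ and $y=pf_jgo$. For each $i$, the condition at $af_ipo$ fails for at most two values of $j$, by Lemma \ref{Ext} with $x=(af_ip)^{-1}o$ and $y=go$. So $p$ excludes at most $4N$ pairs $(i,j)$. Since $4N|P|<N^2$, some pair satisfies both conditions for every $p\in P$. For this pair, choose $p\in P\cap(af_i)^{-1}H(af_i)$.
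\end{proof}

Making one such choice for each $(a,g)$, we define
\[
\Phi:A\times G\to G,\qquad \Phi(a,g)=af_ipf_jg.
\]

\begin{lem}\label{Mult}
Each fiber of $\Phi$ has at most $m=N^2\,|P|\,|B(2L+8r)|$ elements.
\end{lem}

\begin{proof}
Fix $z\in G$ and a geodesic $\gamma:[0,\|z\|]\to X$ from $o$ to $zo$. The function
\[
\delta(t)=t-d(Ho,\gamma(t))
\]
vanishes at $0$, and it is continuous and nondecreasing because $d(Ho,\cdot)$ is $1$-Lipschitz. Let $t_0$ be the largest $t$ with $\delta(t)\le 2r$.

Suppose $z=\Phi(a,g)=af_ipf_jg$, and put $b=af_ip$. Choose points $\gamma(t_a)$ and $\gamma(t_b)$ within $r$ of $ao$ and $bo$ respectively. From $d(Ho,ao)=\|a\|$ we get $0\le\delta(t_a)\le2r$. From \eqref{eq:long} and $\|f_i\|\le r$ we get
\[
5r<|t_a-t_b|\le L+3r.
\]
On the other hand $Hb=Haf_i$, so $d(Ho,\gamma(t_a))$ and $d(Ho,\gamma(t_b))$ differ by at most $3r$. Hence $|\delta(t_a)-\delta(t_b)|>2r$. As $\delta\ge0$, this forces $\delta(t_b)>2r$.

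Thus $t_a\le t_0<t_b$, and so $d(ao,\gamma(t_0))\le L+4r$. The point $\gamma(t_0)$ does not depend on $(a,g)$, which leaves at most $|B(2L+8r)|$ choices for $a$. Finally, $z$ and $(a,i,p,j)$ determine $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Conv}]
We have $\|\Phi(a,g)\|\le\|a\|+\|g\|+L+2r$. For $s>\omega$, Lemma \ref{Mult} therefore gives
\[
\ee^{-s(L+2r)}\,\mathcal P(A,s)\,\mathcal P(G,s)\le\sum_{(a,g)\in A\times G}\ee^{-s\|\Phi(a,g)\|}\le m\,\mathcal P(G,s).
\]
Cancel the finite factor $\mathcal P(G,s)$ and let $s$ decrease to $\omega$. We obtain
\[
\sum_{w\in G/H}\ee^{-\omega\|w\|}=\mathcal P(A,\omega)\le K:=m\,\ee^{\omega(L+2r)},
\]
which is the case $v=H$. For $v=Hc$, apply this case to $c^{-1}Hc$, which also has confining subset $P$. Indeed, $w\mapsto c^{-1}w$ is a distance-preserving bijection $G/H\to G/c^{-1}Hc$ that sends $v$ to the trivial coset.
\end{proof}

\section{Growth tightness in SCC actions}\label{SecGap}

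Assume now that the action is SCC. Take $M,M'$ from Definition \ref{SCC} and put $U=\mathcal O_{M,M'}\cup\{1\}$, so that $0\le\omega_U<\omega$.

\subsection{Cutting a geodesic}
For $v\in G/H$ and $u\in U$, consider the interval
\[
I(v,u)=\bigl[\,\|v\|-M,\ \|v\|+\|u\|+M\,\bigr].
\]

\begin{lem}\label{Cut}
For all $w\in G/H$ and $0\le t\le\|w\|$, there are $v\in G/H$ and $u\in U$ such that $t\in I(v,u)$ and
\[
\|v\|+\|u\|+d(vu,w)\le\|w\|+4M.
\]
\end{lem}

\begin{proof}
Let $g$ be a shortest element of $w$, and let $\gamma$ be a geodesic from $o$ to $go$. Among the times at which $\gamma$ lies in $N_M(Go)$, let $t_1$ be the last with $t_1\le t$, and $t_2$ the first with $t_2\ge t$. Choose $g_1,g_2\in G$ with $d(g_ko,\gamma(t_k))\le M$, taking $g_1=g_2$ if $t_1=t_2$. Then $u=g_1^{-1}g_2$ belongs to $U$, and $v=Hg_1$ satisfies
\[
\|v\|\le t_1+M,\qquad \|u\|\le t_2-t_1+2M,\qquad d(vu,w)\le\|w\|-t_2+M.
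\]
The sum of these is the stated inequality. The first also gives $t\ge\|v\|-M$. The third, together with $\|w\|\le\|v\|+\|u\|+d(vu,w)$, gives $t\le t_2\le\|v\|+\|u\|+M$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{MainThm}}
Let $K$ be given by Theorem \ref{Conv}. Fix $0<\eta<\omega-\omega_U$, and set
\[
\Lambda=K\ee^{4M\omega}\sum_{u\in U}(\|u\|+2M)\,\ee^{\eta(\|u\|+M)-\omega\|u\|},\qquad
\epsilon=\min\Bigl\{\eta,\frac1{2\Lambda}\Bigr\}.
\]
The series converges because $\omega-\eta>\omega_U$. So $0<\epsilon<\omega$, and $\epsilon$ depends only on $P$ and the action.

Let $H$ have confining subset $P$. For $t\ge0$ put $T(t)=\sum_{\|w\|\ge t}\ee^{-\omega\|w\|}$, where $w$ ranges over $G/H$. Apply Lemma \ref{Cut} to each term, and then sum over $w$ using Theorem \ref{Conv} at the basepoint $vu$:
\begin{equation}\label{eq:tail}
\begin{aligned}
T(t)&\le \ee^{4M\omega}\sum_{(v,u):\,t\in I(v,u)}\ee^{-\omega\|v\|-\omega\|u\|}\sum_{w\in G/H}\ee^{-\omega d(vu,w)}\\
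&\le K\ee^{4M\omega}\sum_{(v,u):\,t\in I(v,u)}\ee^{-\omega\|v\|-\omega\|u\|}.
\end{aligned}
\end{equation}
For $n\ge0$, consider the truncated series
\begin{equation}\label{eq:S}
S_n=\sum_{w\in G/H}\ee^{\epsilon\min\{\|w\|,n\}-\omega\|w\|}=T(0)+\epsilon\int_0^n\ee^{\epsilon t}\,T(t)\,dt,
\end{equation}
where the equality follows by integrating term by term. Theorem \ref{Conv} gives $T(0)\le K$ and $S_n\le K\ee^{\epsilon n}<\infty$.

The interval $I(v,u)$ has length $\|u\|+2M$, and every $t\in I(v,u)\cap[0,n]$ satisfies
\[
\ee^{\epsilon t}\le\ee^{\epsilon\min\{\|v\|,n\}}\,\ee^{\eta(\|u\|+M)}.
\]
Substitute \eqref{eq:tail} into \eqref{eq:S} and use these two facts. The sum over $u$ produces $\Lambda$, and the sum over $v$ produces $S_n$ again:
\[
S_n\le K+\epsilon\Lambda S_n\le K+\tfrac12S_n.
\]
Hence $S_n\le2K$. Each $w\in B_{G/H}(n)$ contributes at least $\ee^{-(\omega-\epsilon)n}$ to $S_n$, so
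\[
|B_{G/H}(n)|\le2K\ee^{(\omega-\epsilon)n}.
\]
Theorem \ref{MainThm} follows with $\omega_0=\omega-\epsilon/2$. \qed

\appendix
\section{Standard facts on contracting elements}

\begin{proof}[Proof of Lemma \ref{Pass}]
Write $\bar x=f^{\pi(x)}o$. We first bound $D=d(\bar x,\bar y)$ in two situations.

(a) Suppose a geodesic from $x$ to $y$ stays at distance at least $2C_0$ from $Z$. Its length is at most $d(x,Z)+D+d(y,Z)$. Cut it into an initial piece of length at most $d(x,Z)$, a final piece of length at most $d(y,Z)$, and at most $D/(2C_0)+1$ pieces of length at most $2C_0$. The contracting property applies to each piece, so $D\le3C_0+D/2$, that is, $D\le6C_0$.

(b) Suppose $d(x,y)\le1$. If $d(x,Z)\ge1$, then $D\le C_0$. Otherwise $D\le4$ by the triangle inequality.

As $n\mapsto f^no$ is a quasi-isometric embedding, there is a constant $J$ such that $|\pi(x)-\pi(y)|\le J$ in both situations.

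Now let $|\pi(x)-\pi(y)|>J$, let $\gamma$ be a geodesic from $x$ to $y$, and let $k$ lie between $\pi(x)$ and $\pi(y)$. By (b), some $z\in\gamma$ has $|\pi(z)-k|\le J$. By (a), the set $\gamma\cap N_{2C_0}(Z)$ is nonempty. Let $z'$ be a point of it nearest to $z$. Either $z'=z$, or (a) applies to the segment between them. So $|\pi(z')-k|\le2J$, and $d(z',f^ko)\le2C_0+2J\|f\|$. Take $C=J+2C_0+2J\|f\|$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Elem}]
Put $R=4C+\|f\|$. Both assertions come from the following claim.

\begin{claim}
Let $g\in G$ and $x_j\in X$ satisfy $|\pi(x_j)|\to\infty$ and $|\pi(g^{-1}x_j)|\to\infty$. If an integer $l$ lies between $\pi(g^{-1}o)$ and $\pi(g^{-1}x_j)$ for all large $j$, then $gf^l\in\langle f\rangle B(R)$.
\end{claim}

Indeed, take $j$ large and a geodesic $\gamma$ from $o$ to $x_j$. By Lemma \ref{Pass}, applied to $g^{-1}\gamma$ and to $\gamma$, this geodesic passes within $C$ of $gf^lo$, and within $C$ of $f^ko$ for each $k$ between $0$ and $\pi(x_j)$. Over this range, $\|f^k\|$ goes from $0$ to beyond $\|gf^l\|$ in steps of at most $\|f\|$. Choose $k$ with $\bigl|\|f^k\|-\|gf^l\|\bigr|\le\|f\|$. The two corresponding points of $\gamma$ are then at most $2C+\|f\|$ apart, so $d(f^ko,gf^lo)\le R$. This proves the claim.

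Let $g\in E$, say $gf^mg^{-1}=f^{m'}$ with $m,m'\ne0$. Changing both signs if necessary, assume $m\,\pi(g^{-1}o)\le0$. The claim applies with $l=0$ and $x_j=gf^{mj}o=f^{m'j}go$. Hence $E\subseteq\langle f\rangle B(R)$, and $[E:\langle f\rangle]$ is finite.

Next let $g\in G$ be such that $\min\{|\pi(x_j)|,|\pi(g^{-1}x_j)|\}\to\infty$ for some sequence $x_j$. Pass to a subsequence on which $\pi(g^{-1}x_j)$ has constant sign. The claim now applies to infinitely many $l$. Since $B(R)$ is finite, $\langle f\rangle gf^l=\langle f\rangle gf^{l'}$ for some $l\ne l'$. Thus $gf^{l-l'}g^{-1}\in\langle f\rangle$, and $g\in E$.
\end{proof}

\end{document}
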